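\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{HH}_\bullet}
\newcommand{\HN}{\mathcal{HN}_\bullet}
\newcommand{\HP}{\mathcal{HP}_\bullet}
\newcommand{\HHH}{\mathsf{H}}
\newcommand{\ST}{\mathcal{S}t}
\newcommand{\DR}{\textup{dR}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\wU}{\widehat{U}}
\newcommand{\QC}{\operatorname{QC}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Perf}{\operatorname{Perf}}
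\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Crys}{\operatorname{Crys}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{D-modules of categories via restriction to diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In characteristic zero, the periodic cyclic homology of a family of algebras
carries a flat connection. This goes back to Goodwillie \cite{Good} and
Getzler \cite{Get}. Iwanari \cite[Theorem 8.6]{DC1} proved a version for
higher categories. Let $S$ be a smooth scheme of finite type over a field $k$
of characteristic zero, and let $\CCC$ be any stable $\infty$-category over $S$.
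Then the periodic cyclic complex $\HP(\CCC/S)$ underlies a canonical
$\ZZ/2\ZZ$-periodic crystal, that is, an object of
\[
\Crys(S)\otimes_k\Mod_{k[t,t^{-1}]}.
\]
His proof extends Hochschild homology to the derived loop space $LS$ and then
invokes the equivalence of Ben-Zvi--Nadler \cite{BN} and Preygel \cite{P}
between equivariant complexes on $LS$ and periodic $D$-modules.

In this paper we prove the theorem, in the same generality, by writing down
the descent datum of the crystal (Theorem~\ref{main}).

\vspace{2mm}

{\it Restriction to diagonals.}
Suppose for a moment that $S=\Spec A$. A crystal is a compatible system of
complexes on the formal neighborhoods of the diagonals $S\to S^{n+1}$.
The multiplication $A^{\otimes(n+1)}\to A$ makes $\CCC$ linear over
$A^{\otimes(n+1)}$, and our crystal is
\[
[n]\longmapsto \HP(\CCC/A^{\otimes (n+1)}).
\]
This is cosimplicial by construction, so the cocycle condition and its higher
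analogues need no proof. What has to be shown is that the structure maps
become invertible on the formal neighborhoods. By Nakayama's lemma we may test
this on the diagonal. The diagonal is cut out by a finite Koszul complex, so
pulling back to it commutes with the Tate construction. Locally, this pullback
replaces $\CCC$ by $\CCC\otimes_k\Lambda$ for an exterior algebra $\Lambda$.
By the Poincar\'e lemma, periodic cyclic homology does not see $\Lambda$.

The inputs are the formal properties of Hochschild homology and of crystals
listed in Section~\ref{prelim}. The proof uses no loop spaces, Koszul duality,
HKR filtration, Cartan calculus or deformation theory, and no result of
\cite{DC1}. It does not even use the action of $\HH(A/k)$ on $\HH(\CCC/k)$.

\vspace{2mm}

{\it Related works.}
The idea of working relative to all tensor powers of the base comes from
$p$-adic homotopy theory. Liu and Wang \cite{LW} show that
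$\operatorname{TP}_0(\OO_K/\mathbb{S}_{W(k)}[z]^{\otimes[\bullet]})$ is a Hopf
algebroid for a local field $K$, and they use it to compute absolute invariants
by descent. We apply the same device to an arbitrary category in characteristic
zero. To our knowledge, it has not been used to prove the theorem above.
Our Poincar\'e lemma (Lemma~\ref{poincare}) is a classical case of Goodwillie's
homotopy invariance \cite{Good}. Constructing the connection by discarding
error terms with free circle action is an idea of Kaledin \cite{K}, who treats
first-order thickenings (see also \cite{PVV}). Petrov and Vologodsky \cite{PV}
carry it out over a divided power disc. They also use Hochschild homology
relative to a ring which acts through a quotient.

There are two other constructions for categories. The one of Hoyois, Safronov,
Scherotzke and Sibilla \cite{HSSS} passes through $LS$ and Preygel's
equivalence, as \cite{DC1} does. Antieau \cite[Theorem 3.7]{A} works over an
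affine base, in any characteristic. He tensors the $\HH(A/k)$-module
$\HH(\CCC/k)$ with the HKR filtration, and obtains the connection in the form
of a filtration, which encodes its de Rham complex. To reach the theorem above
from there, one would still have to convert the filtration into a crystal and
globalize. The present construction produces the crystal itself.

\vspace{2mm}

{\it Organization.}
Sections 2 and 3 fix the notation and state the standard facts that we need.
Sections 4 and 5 contain the whole proof. Section 6 is a complement on which
nothing else depends. There we check that our crystal is equivalent to each of
the objects $\Omega^\circ(\CCC)$ and $\Omega^\bullet(\CCC)$ which appear in
\cite[Theorem 8.6]{DC1}.

\section{Notation and Convention}

We follow \cite{HTT} and \cite{HA} for $\infty$-categories. Tensor products,
fiber products and pullbacks are derived.

\begin{itemize}
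\item $k$ is a field of characteristic zero, and $S$ is a smooth scheme of
finite type over $k$.

\item $I$: the opposite of the poset of affine open sets $U=\Spec A_U$ of $S$.

\item $\Delta$: the simplex category.

\item $\QC(X)$, $\QC_!(X)$: quasi-coherent and Ind-coherent complexes on a
prestack $X$, that is, on a functor from connective commutative dg $k$-algebras
to spaces. We write $\Upsilon_X:\QC(X)\to\QC_!(X)$ for the tensor product with
the dualizing complex. It is an equivalence for $X=S$.

\item $\ST_R$: the symmetric monoidal $\infty$-category of small
idempotent-complete $R$-linear stable $\infty$-categories. For $R\to R'$, the
base change $\DDD\mapsto\DDD\otimes_RR'=\DDD\otimes_{\Perf_R}\Perf_{R'}$ is left
adjoint to the restriction of scalars.

\item $\ST_S=\lim_{U\in I}\ST_{A_U}$. Its objects $\CCC=(\CCC_U)$ are the stable
$\infty$-categories over $S$. We impose no smoothness, properness or
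boundedness condition on them.

\item $\MM^{S^1}$: the $S^1$-equivariant objects of $\MM$. For the trivial
action on $\MM$ this is $\Fun(BS^1,\MM)$. We write $k[S^1]\in\Mod_k^{S^1}$ for
the chain complex of $S^1$ with the translation action.

\item $\MM[t^{\pm1}]=\MM\otimes_k\Mod_{k[t,t^{-1}]}$: the $k[t,t^{-1}]$-modules
in a $k$-linear presentable stable $\infty$-category $\MM$. Here $t$ has
cohomological degree two.
\end{itemize}

\section{Preliminaries}
\label{prelim}

\subsection{Hochschild homology}
We use two standard properties.

\begin{enumerate}
\item[(H1)] Hochschild homology is a symmetric monoidal functor
$\HH(-/R):\ST_R\to\Mod_R^{S^1}$, natural in the commutative $k$-algebra $R$ with
respect to base change. In particular,
$\HH(\DDD\otimes_RR'/R')\simeq\HH(\DDD/R)\otimes_RR'$.

\item[(H2)] For a commutative dg $k$-algebra $B$, the algebra
$\HH(B/k)=\HH(\Perf_B/k)$ is equivariantly equivalent to the tensor
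$B\otimes_kS^1$, formed in commutative dg $k$-algebras.
\end{enumerate}

Both come from the cyclic bar construction. For (H1) one may also use the
naturality of traces \cite[Sections 2 and 4]{HSS}. For (H2) see \cite{MSV}.
By (H1), the complexes $\HH(\CCC_U/A_U)$ define an object
$\HH(\CCC/S)\in\QC(S)^{S^1}$.

\subsection{Periodic cyclic homology}
Let $\MM$ be a $k$-linear presentable stable $\infty$-category. The generator
$t$ of $k^{hS^1}\simeq k[t]$ is a morphism $k\to k[2]$ in $\Mod_k^{S^1}$.
Tensoring it with $F\in\MM^{S^1}$ gives $t_F:F\to F[2]$, which induces the
action of $t$ on the homotopy fixed points $F^{hS^1}$. The Tate construction is
\[
F^{tS^1}=F^{hS^1}\otimes_{k[t]}k[t,t^{-1}]\in\MM[t^{\pm1}].
\]
It is exact in $F$, and it vanishes when $t_F\simeq0$. It commutes with every
$k$-linear functor that preserves limits and colimits. With $\MM=\QC(S)$ we set
\[
\HN(\CCC/S)=\HH(\CCC/S)^{hS^1},\qquad \HP(\CCC/S)=\HH(\CCC/S)^{tS^1}.
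\]
These are the complexes of \cite[Section 8.2]{DC1}. Indeed, the functor
$\QC(S)^{S^1}\to\QC(S)\otimes_k\Mod_{k[t]}$ used there is right adjoint to
$k\otimes_{k[t]}(-)$, so it is $(-)^{hS^1}$.

\subsection{Crystals}
The de Rham prestack is given by $S_{\DR}(B)=S(H^0(B)_{red})$. Let $\wS_\bullet$
be the \v{C}ech nerve of $S\to S_{\DR}$. Thus $\wS_n$ is the formal completion
of $S^{n+1}$ along the diagonal: it is the subfunctor of those maps
$\Spec B\to S^{n+1}$ which send $\Spec H^0(B)_{red}$ into the diagonal. We write
$\delta_n:S\to\wS_n$ for the diagonal, and $p_\alpha:\wS_n\to\wS_m$ for the map
attached to $\alpha:[m]\to[n]$.

The $\infty$-category of right crystals is $\Crys(S)=\QC_!(S_{\DR})$. Let
$u_S:\Crys(S)\to\QC_!(S)$ be the forgetful functor. We use two facts from
\cite[Sections 1.2 and 2.4]{GR}.

\begin{enumerate}
\item[(C1)] Since $S$ is smooth, $S_{\DR}$ is the geometric realization of
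$\wS_\bullet$. Hence $\QC(S_{\DR})\simeq\lim_{[n]\in\Delta}\QC(\wS_n)$.

\item[(C2)] The functor $\Upsilon_{S_{\DR}}:\QC(S_{\DR})\to\Crys(S)$ from left to
right crystals is an equivalence, and
$u_S\Upsilon_{S_{\DR}}(E)\simeq\Upsilon_S(E|_S)$ naturally in $E$.
\end{enumerate}

Let $\QQ$ be the $\infty$-category of all sections of the coCartesian fibration
over $\Delta$ classified by $[n]\mapsto\QC(\wS_n)$. An object of $\QQ$ consists
of complexes $E^n\in\QC(\wS_n)$ and coherently compatible {\it structure maps}
$p_\alpha^*E^m\to E^n$. Since the functors $p_\alpha^*$ have right adjoints,
$\QQ$ is presentable, and its limits and colimits are computed termwise
\cite[5.5.3.17, 5.1.2.2]{HTT}. By (C1), $\QC(S_{\DR})$ is the full subcategory of
$\QQ$ on the objects whose structure maps are equivalences.

\section{Hochschild homology on formal neighborhoods of diagonals}

\subsection{}
We first describe $\delta_n$ locally. The diagonal is an immersion of smooth
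schemes. It is therefore covered by affine open sets $W\subset S^{n+1}$ in which
it is closed and cut out by a regular sequence $f_1,\ldots,f_r$. We call such a
$W$ a {\it chart}. If $x:\Spec B\to\wS_n$ lands in a chart, the Koszul
resolution gives
\begin{equation}
\label{koszul}
S\times_{\wS_n}\Spec B\simeq S\times_{S^{n+1}}\Spec B
\simeq\Spec B[\xi_1,\ldots,\xi_r],\qquad d\xi_j=x^*f_j,
\end{equation}
where the $\xi_j$ are exterior variables of degree $-1$. Each $x^*f_j$ is
nilpotent in $H^0(B)$, by the definition of $\wS_n$.

\begin{Lemma}
\label{nakayama}
The functor $\delta_n^*:\QC(\wS_n)\to\QC(S)$ is conservative and preserves
limits and colimits.
\end{Lemma}

\Proof
Locally on $\Spec B$, every point $x$ of $\wS_n$ lands in a chart. So
\eqref{koszul} shows that $\delta_n$ is affine and that $K=\delta_{n*}\OO_S$ is
perfect. Hence $\QC(S)$ is the $\infty$-category of $K$-modules in $\QC(\wS_n)$,
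and $\delta_n^*$ is $K\otimes(-)$. It preserves limits and colimits because $K$
is dualizable.

Suppose that $K\otimes F=0$, and let $x$ land in a chart. Then $x^*(K\otimes F)$
arises from $x^*F$ by taking the cones of $x^*f_1,\ldots,x^*f_r$ in turn. A
complex on which a nilpotent element acts invertibly is zero. Applying this $r$
times gives $x^*F=0$. Thus $F=0$.
\QED

The next lemma is the only computation of Hochschild homology that we need.

\begin{Lemma}
\label{poincare}
Let $V\in\Mod_k$ and $\Lambda=\Sym V$. Let $N\in\Mod_k^{S^1}$ be the cofiber of
the unit $k\to\HH(\Lambda/k)$. Then $t_N\simeq0$.
\end{Lemma}

\Proof
The free algebra functor $\Sym$ preserves colimits. So (H2) gives
$\HH(\Lambda/k)\simeq\Sym(k[S^1]\otimes V)$, and
\[
N\simeq\bigoplus_{m\ge1}\Sym^m(k[S^1]\otimes V).
\]
Equivariant maps $k[S^1]\to k[S^1][2]$ are classified by $H^2(k[S^1])=0$, so
$t_{k[S^1]}\simeq0$. Since $t_{F\otimes G}\simeq t_F\otimes G$, the map $t$ is
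null on $(k[S^1]\otimes V)^{\otimes m}$ for $m\ge1$. In characteristic zero,
$\Sym^m$ is a retract of the $m$-th tensor power. Thus $t$ is null on each
summand of $N$, and therefore on $N$.
\QED

\subsection{}
We now extend $\HH(\CCC/S)$ to all the $\wS_n$.

\begin{Construction}
\label{extension}
Let $\CCC\in\ST_S$. For $(U,[n])\in I\times\Delta$ put
$R_U^n=A_U^{\otimes(n+1)}$, and let $\mu:R_U^n\to A_U$ be the multiplication.
We regard $\CCC_U$ as an object of $\ST_{R^n_U}$ by restriction along $\mu$.

The pairs $(R^n_U,\CCC_U)$ form a diagram indexed by $I\times\Delta$, which is
functorial in $\CCC$. To be precise, the coCartesian fibration classified by
$R\mapsto\ST_R$ is also Cartesian, because base change has a right adjoint. Our
diagram is the source of the Cartesian lift of the natural transformation $\mu$
with target $(U,[n])\mapsto(A_U,\CCC_U)$; see \cite[3.1.2.1]{HTT}.

Apply (H1) to this diagram and pull back along $\wU_n\to U^{n+1}=\Spec R^n_U$.
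We get a diagram of complexes
\[
\HH(\CCC_U/R_U^n)|_{\wU_n}\in\QC(\wU_n)^{S^1}.
\]
For $U'\subset U$ we have $A_U\otimes_{R^n_U}R^n_{U'}\simeq A_{U'}$, and hence
$\CCC_U\otimes_{R^n_U}R^n_{U'}\simeq\CCC_{U'}$. By (H1), these complexes are
therefore compatible with restriction in $U$. By Zariski descent,
$\QC(\wS_n)\simeq\lim_{U\in I}\QC(\wU_n)$. So they define an object
$\HHH(\CCC)\in\QQ^{S^1}$. It is functorial in $\CCC$, and
$\HHH(\CCC)^0=\HH(\CCC/S)$.
\end{Construction}

The structure maps of $\HHH(\CCC)$ are not equivalences in general. We can
describe their cofibers on the diagonal.

\begin{Proposition}
\label{key}
Let $\alpha:[0]\to[n]$ be any map. Let $F\in\QC(S)^{S^1}$ be the pullback along
$\delta_n$ of the cofiber of $p_\alpha^*\HHH(\CCC)^0\to\HHH(\CCC)^n$. Then
$F^{tS^1}=0$.
\end{Proposition}

\Proof
Let $U\in I$ be so small that its diagonal lies in a chart. Write $A=A_U$ and
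$R=R^n_U$. We view $R$ as an $A$-algebra through $\alpha$, so that $\mu:R\to A$
is a map of $A$-algebras. Over $U$, the structure map is obtained by applying
$\HH(-/R)$ to the $R$-linear functor
\[
\CCC_U\otimes_AR\longrightarrow\CCC_U\otimes_AA=\CCC_U
\]
induced by $\mu$. By (H1), its pullback to the diagonal is obtained by applying
$\HH(-/A)$ to the base change of this functor along $\mu$, namely
\[
\CCC_U\longrightarrow\CCC_U\otimes_A(A\otimes_RA).
\]
Now use \eqref{koszul} with $x=\delta_n|_U$. Here $x^*f_j=0$, so there is an
equivalence of $A$-algebras $A\otimes_RA\simeq A\otimes_k\Lambda$ with
$\Lambda=\Sym(k^{\oplus r}[1])$. By (H1), our map becomes the tensor product of
$\HH(\CCC_U/A)$ with the unit $k\to\HH(\Lambda/k)$. Thus
\[
F|_U\simeq\HH(\CCC_U/A)\otimes_kN,
\]
and $t_F$ is null on $U$ by Lemma~\ref{poincare}.

Cover $S$ by finitely many such open sets. Then $F$ is a finite limit of
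complexes $j_*j^*F$, where $j$ is the inclusion of an intersection of members of
the cover. On each of these complexes $t$ acts by $j_*j^*(t_F)\simeq0$, so its
Tate construction vanishes. By exactness, $F^{tS^1}=0$.
\QED

\section{D-modules}

Applying the Tate construction to $\HHH(\CCC)$, we obtain the main result.

\begin{Theorem}
\label{main}
Let $S$ be a smooth scheme of finite type over $k$. For every $\CCC\in\ST_S$,
the object $\HHH(\CCC)^{tS^1}\in\QQ[t^{\pm1}]$ lies in $\QC(S_{\DR})[t^{\pm1}]$.
Consequently, $\Omega(\CCC)=\Upsilon_{S_{\DR}}(\HHH(\CCC)^{tS^1})$ defines a
functor
\[
\Omega:\ST_S\longrightarrow\Crys(S)\otimes_k\Mod_{k[t,t^{-1}]},
\]
and there is an equivalence in $\QC_!(S)\otimes_k\Mod_{k[t,t^{-1}]}$, natural
in $\CCC$,
\[
u_S(\Omega(\CCC))\simeq\Upsilon_S(\HP(\CCC/S))
=\Upsilon_S(\HN(\CCC/S))\otimes_{k[t]}k[t,t^{-1}].
\]
\end{Theorem}

\Proof
Put $E=\HHH(\CCC)^{tS^1}$. The diagonals $\delta_n$ form a map from the constant
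simplicial object $S$ to $\wS_\bullet$, so they define a functor
$\delta^*:\QQ\to\Fun(\Delta,\QC(S))$. By Lemma~\ref{nakayama} it preserves
limits and colimits. Hence
\[
\delta^*E\simeq(\delta^*\HHH(\CCC))^{tS^1}.
\]
By Proposition~\ref{key}, this cosimplicial object sends every map $[0]\to[n]$
to an equivalence. Any map $\alpha:[m]\to[n]$ can be precomposed with a map
$[0]\to[m]$, so by the two-out-of-three property $\alpha$ is also sent to an
equivalence. In other words, $\delta_n^*$ inverts the structure map
$p_\alpha^*E^m\to E^n$. Since $\delta_n^*$ is conservative, the structure map is
an equivalence. Thus $E\in\QC(S_{\DR})[t^{\pm1}]$.

Finally, $E|_S=E^0=\HH(\CCC/S)^{tS^1}=\HP(\CCC/S)$. The last assertion now
follows from (C2).
\QED

\begin{Remark}
The definition of $\Omega$ involves no choices. Charts serve only to check that
certain maps are invertible. Since $\Omega$ is a functor on $\ST_S$, it is Morita
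invariant, and an action of a group on $\CCC$ over $S$ induces an action on
$\Omega(\CCC)$.
\end{Remark}

\section{Comparison with the loop space constructions}

The proof of the theorem is complete. In this section we identify
$\Omega(\CCC)$ with the crystals of \cite{DC1}. For this we use the results on
which their definitions rest. As in \cite{DC1}, we assume that $S$ has affine
diagonal.

\subsection{}
Let $\iota:S\to LS$ be the inclusion of constant loops and let
$\pi:LS\to S_{\DR}$ be the projection. Let $Y_\bullet$ be the \v{C}ech nerve of
$\iota$, with augmentation $g_\bullet:Y_\bullet\to LS$. The map $\pi$ induces
$q_\bullet:Y_\bullet\to\wS_\bullet$. All these maps are $S^1$-equivariant, for
the trivial actions on $\wS_n$ and $S_{\DR}$.

Let $Z$ be one of $LS$, $Y_n$, $\wS_n$, $S_{\DR}$, and let $\Coh(Z)$ be the
subcategory of compact objects of $\QC_!(Z)$. Let $\Phi$ be the right adjoint of
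the canonical functor $\Ind(\Coh(Z)^{S^1})\to\QC_!(Z)^{S^1}$. Put
\[
\TT(Z)=\Ind(\Coh(Z)^{S^1})\otimes_{k[t]}k[t,t^{-1}],
\]
and let $\Theta:\QC(Z)^{S^1}\to\TT(Z)$ be $\Phi\circ\Upsilon_Z$ followed by the
inversion of $t$.

Each map $f$ that we consider is an isomorphism on reduced parts. Hence $f^!$
has a left adjoint $f_*$ which preserves compact objects
\cite[Vol.\ II, Chap.\ 3]{Gai2}. It induces adjoint pairs $(f_*,f^!)$ of
colimit-preserving functors on $\Ind(\Coh(-)^{S^1})$ and on $\TT$. Passing to
right adjoints shows that $\Phi$ commutes with $f^!$. So $\Theta$ is a natural
transformation, which turns $f^*$ into $f^!$.

If the action on $Z$ is trivial, then $\Coh(Z)^{S^1}$ is generated by objects
with trivial action, as one sees by truncation (cf.\ \cite[4.5.4]{P}). In this
case $\TT(Z)\simeq\QC_!(Z)[t^{\pm1}]$ and $\Theta(F)\simeq(\Upsilon_ZF)^{tS^1}$.

Preygel's theorem \cite[Theorem 1.3.5]{P} says that
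$\pi_*:\TT(LS)\to\TT(S_{\DR})$ is an equivalence. The $\HH(A_U/k)$-modules
$\HH(\CCC_U/k)$ glue to an object $M\in\QC(LS)^{S^1}$ \cite[Theorem 4.27]{DC1},
and by definition
\[
\Omega^\circ(\CCC)=\pi_*\Theta(M).
\]
For affine $S$, the crystal $\Omega^\bullet(\CCC)$ is defined in the same way,
with $\Upsilon_{LS}M$ replaced by an object
$\mathcal{H}_\circlearrowleft(\CCC)\in\QC_!(LS)^{S^1}$ built from Lie algebra
actions.

\subsection{}
We compare the crystals on the simplicial object $Y_\bullet$.

\begin{Lemma}
\label{descent}
The functor $g_\bullet^!:\TT(LS)\to\lim_{[n]\in\Delta}\TT(Y_n)$ is an
equivalence.
\end{Lemma}

\Proof
The functor $\iota^!$ preserves colimits. By the descent criterion
\cite[4.7.5.3]{HA}, it suffices to check two things. First, $\iota^!$ must be
conservative. Second, $f'_*h'^!\to h^!f_*$ must be an equivalence for each
pullback square in the augmented \v{C}ech nerve, where $f'$ and $h'$ denote the
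base changes of $f$ and $h$.

The classical truncation of $LS$ is $S$. So each object of $\Coh(LS)^{S^1}$ is a
finite extension of objects in the image of $\iota_*$. Thus this image generates
$\TT(LS)$, and $\iota^!$ is conservative.

For the second condition we may work before inverting $t$, and evaluate on a
coherent equivariant complex $F$. All four maps are finite. Hence the
Ind-coherent pullback $G=h'^!F$ is left-bounded with coherent cohomology. By
proper base change for $\QC_!$ \cite[Section 3.4]{Ind}, the map in question is
the canonical map $f'_*\Phi(G)\to\Phi(f'_*G)$. For a coherent equivariant complex
$P$, there are no nonzero maps $P\to\tau^{>j}G$ once $j$ is large. Therefore
$\Phi(G)$ is the Ind-object $\colim_j\tau^{\le j}G$, and likewise for $f'_*G$.
Since $f'_*$ commutes with truncations, the map is an equivalence.
\QED

\begin{Proposition}
There is an equivalence $\Omega(\CCC)\simeq\Omega^\circ(\CCC)$, natural in
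$\CCC$. If $S$ is affine, then also $\Omega(\CCC)\simeq\Omega^\bullet(\CCC)$.
\end{Proposition}

\Proof
We have $Y_n\simeq LS\times_{L(S^{n+1})}S^{n+1}$. So the part of $Y_n$ over
$U\in I$ is $\Spec\HH(A_U/R^n_U)$. By \cite[Theorem 4.13]{DC1}, there is an
equivalence of $\HH(A_U/R^n_U)$-modules
\[
\HH(\CCC_U/k)\otimes_{\HH(A_U/k)}\HH(A_U/R^n_U)\simeq\HH(\CCC_U/R^n_U),
\]
natural in $\CCC$ and in $(U,[n])$. Its left-hand side describes $g_n^*M$. Hence
the action maps
\[
\HH(\CCC_U/R^n_U)\otimes_{R^n_U}\HH(A_U/R^n_U)\longrightarrow\HH(\CCC_U/R^n_U)
\]
define a morphism $q_\bullet^*\HHH(\CCC)\to g_\bullet^*M$. We obtain morphisms of
sections of $[n]\mapsto\TT(Y_n)$:
\begin{align*}
g_\bullet^!\pi^!\Omega(\CCC)\simeq q_\bullet^!\Upsilon(\HHH(\CCC)^{tS^1})
&\longrightarrow q_\bullet^!\Theta(\HHH(\CCC))\simeq\Theta(q_\bullet^*\HHH(\CCC))\\
&\longrightarrow\Theta(g_\bullet^*M)\simeq g_\bullet^!\Theta(M).
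\end{align*}
The first arrow comes from the canonical map
$\Upsilon(F^{tS^1})\to(\Upsilon F)^{tS^1}$. Both arrows are equivalences for
$n=0$, since $Y_0=\wS_0=S$. The two ends lie in $\lim_{[n]}\TT(Y_n)$, so the
composite is an equivalence for all $n$. Lemma~\ref{descent} now gives
$\pi^!\Omega(\CCC)\simeq\Theta(M)$. As $\pi^!$ is inverse to $\pi_*$, we conclude
that $\Omega(\CCC)\simeq\Omega^\circ(\CCC)$.

For affine $S$, \cite[Theorem 1.1]{DC2} states that
$\mathcal{H}_\circlearrowleft(\CCC)\simeq\Upsilon_{LS}M$. This gives the second
assertion.
\QED

\end{document}
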